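\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{fact}[teor]{Fact}
\newtheorem{defin}[teor]{Definition}
\newtheorem{remark}[teor]{Remark}
\newtheorem{question}[teor]{Question}

\newcommand{\C}{{\mathfrak C}}
\DeclareMathOperator{\tp}{tp}

\title[Maximal stable quotients of types]{Maximal stable quotients of types in NIP theories:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stable quotient, hyperimaginary, NIP.}
\subjclass[2020]{03C45}

\begin{document}

\begin{abstract}
Krupi\'nski and Portillo proved that, in a NIP theory $T$ with a very highly saturated monster model, the realizations of a global invariant type carry a finest equivalence relation which has stable quotient and is relatively type-definable over a small set. We give a short proof using only compactness, the pigeonhole principle and Ramsey's theorem. It applies to any complete type $p(x)$ over any set, and it shows that $2^{|x|+|T|}$ parameters suffice. Thus both the invariance hypothesis and the special saturation hypothesis can be dropped.
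\end{abstract}

\maketitle

\section{Introduction}

One way to bring stability theory to bear on an unstable structure is to look for its stable quotients. For instance, the residue field of an algebraically closed valued field is a stable quotient of the valuation ring. In general one has to allow \emph{hyperdefinable sets} $X/E$, where $X$ is a type-definable set and $E$ is a type-definable equivalence relation on $X$. Haskel and Pillay \cite{HP18} defined stability for such sets as follows.

\begin{defin}\label{def:stable}
Let $X$ and $E$ be type-definable over $B$. The quotient $X/E$ is \emph{stable} if $\tp(e_0,d_1/B)=\tp(e_1,d_0/B)$ whenever $(e_i,d_i)_{i<\omega}$ is a $B$-indiscernible sequence in which $e_i\in X/E$ and the $d_i$ are arbitrary tuples.
\end{defin}

Extending Shelah's theorem on the existence of $G^{00}$ \cite{She08}, they showed that a type-definable group $G$ in a NIP theory has a smallest type-definable subgroup $G^{\mathrm{st}}$ with stable quotient. This subgroup was studied further in \cite{KP22}. Krupi\'nski and Portillo \cite{KP23} then found an analogue for equivalence relations, in which the group is replaced by a complete type. It is the main theorem of Portillo's thesis \cite[Theorem 4.2.7]{Por24}. Here $\C\prec\C'$ are monster models, with $\C$ small in $\C'$.

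\begin{teor}[Krupi\'nski--Portillo]\label{thm:KP}
Suppose that $T$ has NIP, that $p(x)\in S(\C)$ is invariant over a $\C$-small set $A$, and that $\C$ is $\beth_{(\beth_2(|x|+|T|+|A|))^+}$-saturated. Among the equivalence relations on $p(\C')$ which have stable quotient and are relatively type-definable over a $\C$-small subset of $\C$, there is a finest one, $E^{\mathrm{st}}$.
\end{teor}

They asked whether the invariance of $p$ and the special degree of saturation are needed. We give a short proof of the following statement, which contains Theorem \ref{thm:KP} and shows that neither is needed.

\begin{teor}\label{thm:intro}
Suppose that $T$ has NIP, and let $p(x)$ be a complete type over any $\C'$-small set $B$. The finest $B$-type-definable equivalence relation on $p(\C')$ with stable quotient is relatively type-definable over a subset of $B$ of size at most $2^{|x|+|T|}$.
\end{teor}

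Like the proof in \cite{KP23}, ours follows the plan of \cite[Section 2]{HP18}: a chain condition in the style of Baldwin and Saxl \cite{BS76} is combined with the symmetry provided by stability. The simplification comes from three changes.

The main one concerns indiscernibles. The original proof works with realizations of the invariant extension of $p$ to varying parameter sets. Being such a realization need not be a type-definable condition on the point and the parameters together. So indiscernibles are extracted, twice, by the Erd\H{o}s--Rado theorem, and this is the source of the saturation hypothesis. We instead fix one realization $a$ of $p$, and require only that the other points have the same type as $a$ over the parameters. This condition is type-definable and does not mention invariance, so one application of Ramsey's theorem is enough.

Secondly, we pass to small parameter sets by a direct compactness argument, which replaces the use of strong heirs and auxiliary saturated models. Thirdly, we prove the chain condition by moving a point one equivalence class at a time, which replaces the use of relatively type-definable subsets of the automorphism group.

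Section \ref{sec:basic} contains the preparations, which hold in any theory. Theorems \ref{thm:intro} and \ref{thm:KP} are proved in Section \ref{sec:main}. For completeness, the appendix proves the known fact that having stable quotient is preserved by intersections.

\medskip

Our conventions are as follows. $T$ is a complete theory in a language $L$, and $|T|$ is the number of $L$-formulas. The model $\C$ is $\kappa$-saturated, and $\C'\succ\C$ is $\kappa'$-saturated and strongly $\kappa'$-homogeneous for a strong limit cardinal $\kappa'>|\C|+|T|$. A set is \emph{$\C$-small} if its size is less than $\kappa$, and \emph{$\C'$-small} if its size is less than $\kappa'$. All parameter sets and tuples are $\C'$-small and come from $\C'$, and automorphisms are those of $\C'$. A tuple is identified with its set of coordinates when it is used as a parameter set. A relation on $Y$ is \emph{relatively type-definable over $B$} if it is the restriction to $Y$ of a $B$-type-definable relation.

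\section{Basic results}\label{sec:basic}

In this section we attach a canonical equivalence relation $\sim_B$ to each parameter set $B$, and show that inequivalence is always witnessed by few parameters. We obtain indiscernibles from the usual consequence of Ramsey's theorem and compactness \cite[Lemma 5.1.3]{TZ12}.

\begin{fact}\label{fact:ramsey}
Given a sequence $(s_i)_{i<\omega}$ of tuples, a set $B$ and a countably infinite linear order $I$, there is a $B$-indiscernible sequence $(t_i)_{i\in I}$ whose increasing tuples satisfy every $L(B)$-formula that holds of all increasing tuples from $(s_i)_{i<\omega}$.
\end{fact}

An indiscernible sequence of hyperimaginaries has an indiscernible sequence of representatives \cite[Proposition 16.3]{Cas11}. So, for $X$ and $E$ type-definable over $B$, Definition \ref{def:stable} says the following.
\begin{itemize}
\item[(S)] For every $B$-indiscernible sequence $(u_i,d_i)_{i<\omega}$ with $u_i\in X$, there is $v\in X$ such that $v\mathrel{E}u_0$ and $vd_1\equiv_B u_1d_0$.
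\end{itemize}
This condition is unaffected if $B$ is enlarged to $B'$. To deduce it over $B'$, append $B'$ to each $d_i$. For the converse, note that each $B$-indiscernible sequence has a $B'$-indiscernible conjugate over $B$. The condition also passes to type-definable subsets of $X$.

The next fact is \cite[Remark 1.4]{HP18}, stated for intersections rather than products. It is proved in the appendix.

\begin{fact}\label{fact:int}
Let $X$ be type-definable over $B$. Any intersection of $B$-type-definable equivalence relations on $X$ with stable quotients has stable quotient.
\end{fact}

\begin{defin}
Write $u\sim_B v$ if $u\equiv_B v$ and $u\mathrel{E}v$ for every $B$-type-definable equivalence relation $E$ on the realizations of $\tp(u/B)$ which has stable quotient.
\end{defin}

By Fact \ref{fact:int}, on the realizations of any complete type over $B$, the relation $\sim_B$ is the finest $B$-type-definable equivalence relation with stable quotient.

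\begin{remark}\label{rem:sim}
\begin{enumerate}
\item The relation $u\sim_B v$ between $u$, $v$ and $B$ is preserved by automorphisms.
\item If $C\subseteq B$ and $u\sim_B v$, then $u\sim_C v$.
\item For each complete type $r(x,z)$ over $\emptyset$ there is a partial type $\pi_r(x,x',z)$ over $\emptyset$ such that $\pi_r(u,v,c)$ holds if and only if $uc\models r$ and $u\sim_c v$.
\end{enumerate}
\end{remark}

\begin{proof}
(1) is clear. For (2), the restriction of $\sim_C$ to the realizations of $\tp(u/B)$ is $B$-type-definable and has stable quotient. For (3), fix $ac\models r$, let $\pi(x,x',c)$ define $\sim_c$ on the realizations of $r(x,c)$, and put $\pi_r:=\pi(x,x',z)\cup r(x,z)\cup r(x',z)$. This works by (1).
\end{proof}

\begin{lema}\label{lem:small}
If $a\equiv_B b$ and $a\nsim_B b$, then $a\nsim_C b$ for some $C\subseteq B$ with $|C|\leq |a|+|T|$.
\end{lema}

\begin{proof}
Put $p(x):=\tp(a/B)$. Let $\Pi(x,x')$ be the set of $L(B)$-formulas that hold of all pairs of $\sim_B$-equivalent realizations of $p$, and fix $\varphi_0\in\Pi$ with $\models\neg\varphi_0(a,b)$. For $\varphi\in\Pi$ and $\theta(x,y)\in L(B)$ with $y$ finite, call $(u_i,d_i)_{i<\omega}$ a \emph{$(\varphi,\theta)$-ladder} if
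\[
\models\ \theta(u_j,d_i)\wedge\neg\exists x\,\bigl(\varphi(x,u_i)\wedge\theta(x,d_j)\bigr)\qquad\text{for all } i<j.
\]
There is no such ladder with all $u_i\models p$. Indeed, by Fact \ref{fact:ramsey} we could take it $B$-indiscernible, and then (S) for $\sim_B$ would give $v$ with $\models\varphi(v,u_0)\wedge\theta(v,d_1)$. By compactness, this and the transitivity of $\sim_B$ give, for each pair $(\varphi,\theta)$,
\begin{itemize}
\item[(i)] a formula $\chi\in p$ such that no $(\varphi,\theta)$-ladder has all $u_i\models\chi$;
\item[(ii)] a formula $\psi\in\Pi$ such that $\psi(x,x')\wedge\psi(x',x'')$ implies $\varphi(x,x'')$.
\end{itemize}
Start with the parameters of $\varphi_0$, add the parameters of $\chi$ and $\psi$ for all pairs $(\varphi,\theta)$ over the current set, and repeat this $\omega$ times. We obtain $C\subseteq B$ with $|C|\leq|a|+|T|$.

Let $E$ be the relation defined by $\Pi\cap L(C)$ on the realizations of $\tp(a/C)$. It is reflexive, since $\varphi(x,x)\in p$ for all $\varphi\in\Pi$. It is symmetric, since $\Pi$ is closed under interchanging $x$ and $x'$. It is transitive by (ii).

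Suppose that (S) fails for $E$ and a $C$-indiscernible sequence $(u_i,d_i)_{i<\omega}$. Compactness gives $\varphi\in\Pi\cap L(C)$ and $\theta\in\tp(u_1d_0/C)$ with $\models\neg\exists x\,(\varphi(x,u_0)\wedge\theta(x,d_1))$. By indiscernibility the sequence is then a $(\varphi,\theta)$-ladder, contrary to (i). So $E$ has stable quotient. Since $\varphi_0$ is over $C$, we have $(a,b)\notin E$, and hence $a\nsim_C b$.
\end{proof}

\section{The main theorem}\label{sec:main}

We now prove Theorem \ref{thm:intro}. NIP enters only through the next lemma. Its counterparts for groups are \cite[Corollary 3.3]{KS13} and \cite[Lemma 2.1]{HP18}, and a version for invariant types is in \cite[Section 3]{KP23}.

\begin{lema}[NIP]\label{lem:BS}
Let $(c_j)_{j\in\mathbb Z}$ be indiscernible over $a$, and let $C:=\bigcup_j c_j$. If $a\equiv_C b$ and $a\sim_{c_j}b$ for all $j\neq0$, then $a\sim_{c_0}b$.
\end{lema}

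\begin{proof}
Suppose that $a\nsim_{c_0}b$. Put $q:=\tp(a,b,c_0)$ and $\pi:=\pi_r$, where $r:=\tp(a,c_0)$. By transitivity, the partial type
\begin{equation}\label{eq:path}
\pi(x,x_1,z)\cup q(x_1,x_2,z)\cup\pi(x_2,x',z)
\end{equation}
is inconsistent with $\pi(x,x',z)$. So it implies $\neg\varphi(x,x',z)$ for some finite conjunction $\varphi$ of formulas from $\pi$.

For any $u\equiv_C a$ and $i\in\mathbb Z$, indiscernibility gives $u\,(c_{i+j})_{j\in\mathbb Z}\equiv a\,(c_j)_{j\in\mathbb Z}$. Hence there is $v$ with $uv\,(c_{i+j})_{j\in\mathbb Z}\equiv ab\,(c_j)_{j\in\mathbb Z}$. Then
\[
v\equiv_C a,\qquad uvc_i\models q,\qquad u\sim_{c_j}v\ \text{ for all } j\neq i.
\]
Call the passage from $u$ to such a $v$ a \emph{move at $i$}.

Given a finite $S\subseteq\mathbb Z$, start from $a$, make one move at each element of $S$ in turn, and call the result $a_S$. If $j\notin S$, then $a\sim_{c_j}a_S$, so $\varphi(a,a_S,c_j)$ holds. If $j\in S$ and the move at $j$ went from $u$ to $v$, then $a\sim_{c_j}u$, $uvc_j\models q$ and $v\sim_{c_j}a_S$. So \eqref{eq:path} is satisfied, and $\varphi(a,a_S,c_j)$ fails. Thus $\varphi(x,x';z)$ has the independence property, a contradiction.
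\end{proof}

\begin{teor}[NIP]\label{thm:main}
Let $p(x)\in S(B)$ and $\lambda:=|x|+|T|$. There is $B_0\subseteq B$ with $|B_0|\leq2^\lambda$ such that $\sim_{B_0}$ and $\sim_B$ agree on $p(\C')$.
\end{teor}

\begin{proof}
Suppose not, and fix $a\models p$. For each $B_0\subseteq B$ of size at most $2^\lambda$, some two realizations of $p$ are $\sim_{B_0}$-equivalent but not $\sim_B$-equivalent. After applying an automorphism over $B$, the first of them is $a$. So, by Lemma \ref{lem:small} and Remark \ref{rem:sim}(2), we can choose recursively, for $i<(2^\lambda)^+$, realizations $b_i$ of $p$ and tuples $c_i$ from $B$ of length at most $\lambda$ such that
\[
a\sim_{c_j}b_i\ \text{ for all } j<i,\qquad\text{and}\qquad a\nsim_{c_i}b_i.
\]
There are at most $2^\lambda$ possibilities for $\tp(a,b_i,c_i)$, so this type is constant on a subsequence of length $\omega$. Apply Fact \ref{fact:ramsey} to that subsequence, over $a$. Reusing the letters, we get an $a$-indiscernible sequence $(b_i,c_i)_{i\in\mathbb Q}$ such that, with $C:=\bigcup_{j\in\mathbb Q}c_j$,
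\begin{itemize}
\item[(a)] $a\equiv_C b_i$ for all $i$;
\item[(b)] $a\sim_{c_j}b_i$ for all $j<i$;
\item[(c)] $a\nsim_{c_i}b_i$ for all $i$.
\end{itemize}
Here (a) holds because the old sequence satisfied $\theta(a,\bar c)\leftrightarrow\theta(b_i,\bar c)$ for all $i$, all $\theta\in L$ and all finite tuples $\bar c$ from the $c_j$. Condition (b) holds because on the subsequence it is expressed by a single partial type $\pi_r(a,b_i,c_j)$. Condition (c) holds because $\tp(a,b_i,c_i)$ is unchanged.

Let $D$ be the union of the $c_n$ for $n\in\mathbb Z\setminus\{0\}$. The part of the sequence indexed by $0,\frac12,\frac23,\frac34,\dots$ is indiscernible over $Da$, and each $b_i$ realizes $\tp(a/D)$. Applying (S) to $\sim_D$ over the base $Da$, we find $v$ with
\[
v\sim_D b_0\qquad\text{and}\qquad v\,c_{1/2}\equiv_{Da}b_{1/2}\,c_0.
\]
By (a) and (b) we have $a\equiv_{Dc_0}b_{1/2}$ and $a\sim_{c_0}b_{1/2}$. Therefore
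\[
a\equiv_{Dc_{1/2}}v\qquad\text{and}\qquad a\sim_{c_{1/2}}v.
\]

Now consider the sequence $(\dots,c_{-2},c_{-1},c_{1/2},c_1,c_2,\dots)$. By (a), it is indiscernible over $b_0$, and $b_0\equiv_{Dc_{1/2}}v$. Since $b_0\sim_D v$, we have $b_0\sim_{c_n}v$ for all integers $n\neq0$. Lemma \ref{lem:BS} gives $b_0\sim_{c_{1/2}}v$, and hence $a\sim_{c_{1/2}}b_0$.

By indiscernibility, $a\sim_{c_n}b_0$ for all $n>0$, and by (b) the same holds for all $n<0$. Lemma \ref{lem:BS}, applied to $(c_n)_{n\in\mathbb Z}$, gives $a\sim_{c_0}b_0$. This contradicts (c).
\end{proof}

Since $\sim_{B_0}$ is type-definable over $B_0$ on the realizations of $p\!\upharpoonright_{B_0}$, Theorem \ref{thm:intro} follows.

\begin{cor}[NIP]\label{cor:global}
Let $p(x)\in S(\C)$ be any type, and assume that $\kappa>2^{|x|+|T|}$. Among the equivalence relations on $p(\C')$ which have stable quotient and are relatively type-definable over a $\C$-small subset of $\C$, there is a finest one.
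\end{cor}

\begin{proof}
Let $E^{\mathrm{st}}$ be the restriction of $\sim_\C$ to $p(\C')$. It has stable quotient. Each of the relations in question is type-definable over $\C$, and so contains $E^{\mathrm{st}}$. By Theorem \ref{thm:main} with $B=\C$, the relation $E^{\mathrm{st}}$ is relatively type-definable over a subset of $\C$ of size at most $2^{|x|+|T|}<\kappa$.
\end{proof}

The degree of saturation in Theorem \ref{thm:KP} exceeds $2^{|x|+|T|}$, so that theorem is a special case of Corollary \ref{cor:global}. Moreover, under the usual convention that $\kappa$ is a strong limit cardinal greater than $|T|$, the inequality $\kappa>2^{|x|+|T|}$ holds for every $\C$-small $x$.

Our argument bounds the number of parameters without locating them, and it does not settle the remaining question of \cite{KP23}.

\begin{question}[Krupi\'nski--Portillo]
If $p$ is invariant over $A$, must $E^{\mathrm{st}}$ be relatively type-definable over $A$?
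\end{question}

\appendix
\section{Intersections of relations with stable quotients}

The argument below is a variant of the proof for products in \cite[Appendix A]{Por24}, which is attributed there to Pillay.

\begin{proof}[Proof of Fact \ref{fact:int}]
By compactness, (S) for an intersection follows from (S) for its finite subintersections. So it suffices to consider two relations $E$ and $F$. Take a $B$-indiscernible sequence $(u_i,d_i)_{i<\omega}$ with $u_i\in X$, and extend it to one indexed by $\mathbb Q$.

We first show that, for finite $J\subseteq\mathbb Q$, all the classes $[u_i]_E$ with $i\notin J$ have the same type over $B\cup\{d_j:j\in J\}$. By indiscernibility, it is enough to compare indices $i<j<i'$ with $J\cap[i,i']=\{j\}$. The part of the sequence indexed by $[i,i']$ is indiscernible over $B':=B\cup\{d_k:k\in J\setminus\{j\}\}$. Stability of $X/E$, followed by indiscernibility, gives
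\[
[u_i]_E\,d_j\ \equiv_{B'}\ [u_j]_E\,d_i\ \equiv_{B'}\ [u_{i'}]_E\,d_j,
\]
as required.

Put $w:=u_{1/2}$. By the above and compactness, for each $n<\omega$ there is $w_n$ which is $E$-equivalent to $w$ and has the same type as $u_{n+1/2}$ over $B\cup\{d_k:k<\omega\}$. Thus
\[
w_n\mathrel{E}w,\qquad w_md_n\equiv_B u_0d_1,\qquad w_nd_m\equiv_B u_1d_0\qquad\text{for all } m<n.
\]
By Fact \ref{fact:ramsey}, there is a $Bw$-indiscernible sequence $(w'_n,d'_n)_{n<\omega}$ with the same properties. Condition (S) for $F$ over $Bw$ gives $v$ with $v\mathrel{F}w'_0$ and $vd'_1\equiv_{Bw}w'_1d'_0$. Then $v\mathrel{E}w\mathrel{E}w'_0$. So $(v,w'_0)\in E\cap F$ and $vd'_1\equiv_B u_1d_0$. An automorphism over $B$ sending $w'_0d'_1$ to $u_0d_1$ sends $v$ to a witness of (S) for $E\cap F$.
\end{proof}

\end{document}
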